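# The c-axis Josephson current of a model Pb/YBCO junction in closed form

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the plane–chain model of a $c$-axis Pb/YBa$_2$Cu$_3$O$_{7-\delta}$ tunnel junction for a semi-infinite crystal and a barrier of arbitrary roughness. When the gaps and the plane–chain hopping $t_0$ are small compared with the bandwidth, $J_cR_n$ is determined by the points where the plane and chain Fermi surfaces cross. We obtain it to all orders in the ratio of hopping to gap, with a uniform bound on the remainder. If the crystal ends in a CuO$_2$ plane and the Pb gap is small, $J_cR_n$ is proportional to the Pb gap times the gap induced at the crossing. This holds for specular and incoherent tetragonal barriers alike, and the signal vanishes as $t_0^2$. The millivolt specular signal found numerically by Atkinson and Carbotte therefore does not survive at weak hopping. If the crystal ends in a chain, the current has the opposite sign and is larger, varying as $t_0$ times the geometric mean of the two gaps.

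## I. Introduction

Phase-sensitive experiments have established that the order parameter of YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) is predominantly $d_{x^2-y^2}$ [1]. The $c$-axis Josephson effect measures the departure from that symmetry, since the lobes of a tetragonal $d$-wave gap cancel against an $s$-wave electrode. Sun *et al.* [2] nevertheless observed $J_cR_n=0.3$–$0.9$ mV in Pb/YBCO junctions. The current is of first order in the barrier transmission [3] and reverses across a twin boundary [4], so it is tied to the orthorhombic structure. Josephson microscopy of Bi-based cuprates has recently shown the cancellation locally, together with its removal when the tip leaves a fourfold-symmetric site [5].

Atkinson and Carbotte (AC) [6] attributed the current to hybridization between $d$-wave CuO$_2$ planes and CuO chains with no pairing of their own. Working numerically with bulk states, they found tens of $\mu$V for an incoherent barrier. For a specular barrier they found about 1 mV, and this signal stayed finite as the hybridization was removed. Their agreement with experiment rested on the specular case.

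Later work developed in two directions. O'Donovan *et al.* [7] coupled the layers by an interlayer pairing interaction and found numerically that the chains contribute most of the current. The relative sign of the plane and chain contributions then follows the sign of that interaction, and opposite order parameters on the two layers were also considered in Ref. [8]. Separately, Liu and Klemm [9] studied the surfaces of layered superconductors, including stacks with normal layers. For one layer per cell, Klemm *et al.* [10] showed that bulk states give incorrect coherent tunneling, and Arnold and Klemm [11] treated arbitrary transparency. To our knowledge, no analytic expression is known for the current produced by plane–chain hybridization.

In this article we derive one. Let $\Delta_P$ be the Pb gap, $\Delta$ the magnitude of the plane gap at the Fermi surface crossings, and $t$ the hybridization. The quasiparticle energies at a crossing are

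$$E_\pm=\sqrt{\Delta^2/4+t^2}\pm\Delta/2. \tag{1}$$

For wide bands, zero temperature and small $\Delta_P$, we find

$$eJ_cR_n\simeq\begin{cases}2\pi w_1\Delta_P\langle E_-\rangle&\text{(plane termination)},\\[1mm] w_2\left[\dfrac{\Gamma(1/4)^4}{4\pi}\langle t\rangle\sqrt{\Delta\Delta_P}-2\pi\Delta_P\langle E_+\rangle\right]&\text{(chain termination)}.\end{cases} \tag{2}$$

The $w_i$ are explicit inverse bandwidths, and the brackets average over the standing waves of the stack. The two currents have opposite signs.

Section II reduces the crystal to an average over bilayers. Section III derives the current for arbitrary gap ratio and temperature, with error bounds. Section IV evaluates it and compares it with earlier work, and Sec. V concludes.

## II. Model

We set $\hbar=k_B=1$. At in-plane momentum $\mathbf k$, every plane has the Nambu Hamiltonian $\xi_1\tau_3-\Delta_{\mathbf k}\tau_1$, with $\Delta_{\mathbf k}=\Delta_0\eta_{\mathbf k}$ real. Every chain has the Hamiltonian $\xi_2\tau_3$. We treat $\Delta_0>0$ as given. AC use

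$$\xi_1=-2\sigma_1(\cos k_x+\cos k_y)-\mu_1,\qquad \xi_2=-2\sigma_2\cos k_y-\mu_2,\qquad \eta_{\mathbf k}=\cos k_x-\cos k_y. \tag{3}$$

We need only the following properties, all of which hold for their parameters.

1. The functions $\xi_1,\xi_2,\eta$ are smooth and even in $\mathbf k$. A $90^\circ$ rotation preserves $\xi_1$ and reverses $\eta$.
2. The Fermi curves $\xi_1=0$ and $\xi_2=0$ contain no van Hove points, and they cross transversally at points $\mathbf k_j$.
3. The zeros of $\eta$ along $\xi_1=0$ are simple and differ from the $\mathbf k_j$.

Plane $m$ and chain $n$ are coupled by $B_{mn}\tau_3$, where $B$ is a real matrix, independent of $\mathbf k$, with norm at most $t_0$. The uniform crystal has hopping $t_0/2$ between neighbouring layers, but we also allow films and irregular stacking.

An orthogonal transformation among the planes leaves their Hamiltonian unchanged, and the same is true of the chains. The singular value decomposition of $B$ therefore splits the crystal into independent plane–chain bilayers whose hybridizations $t$ are the singular values. Unpaired layers count as $t=0$. The Green's function of any one layer is thus exactly an average $\langle\cdots\rangle$ of bilayer Green's functions over $0\le t\le t_0$. The weight is the spectral measure of $(BB^{\mathsf T})^{1/2}$ at a plane, or of $(B^{\mathsf T}B)^{1/2}$ at a chain.

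In the uniform semi-infinite crystal the standing waves are $\sin n\kappa$, where $n=1,2,\dots$ counts layers from the surface [9,10,12]. For either termination, the outer layer then has

$$\langle f\rangle=\frac4\pi\int_0^{\pi/2}d\kappa\,\sin^2\!\kappa\;f(t_0\cos\kappa). \tag{4}$$

The bulk average used by AC has the constant weight $2/\pi$ instead, with $\kappa=k_z/2$.

For one bilayer at Matsubara frequency $\omega>0$, put $z_i=\omega+i\xi_i$. Eliminating the chain gives the anomalous Green's function of the plane,

$$F_1=\frac{\Delta_{\mathbf k}}{X^2+\Omega^2+\Delta_{\mathbf k}^2},\qquad \Omega+iX=z_1+\frac{t^2}{z_2}. \tag{5}$$

That of the chain is

$$F_2=\frac{t^2F_1}{|z_2|^2}=\frac{t^2\Delta_{\mathbf k}}{\Delta_{\mathbf k}^2|z_2|^2+|z_1z_2+t^2|^2}, \tag{6}$$

where

$$|z_1z_2+t^2|^2=(\xi_1\xi_2-t^2)^2+\omega^2(\omega^2+\xi_1^2+\xi_2^2+2t^2). \tag{7}$$

Completing the square in $\xi_2$, with $R^2=\omega^2+\xi_1^2+\Delta_{\mathbf k}^2$, also gives

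$$F_2=\frac{\psi}{X'^2+\omega^2(1+t^2/R^2)^2+\psi^2},\qquad \psi=\frac{t^2\Delta_{\mathbf k}}{R^2},\qquad X'=\xi_2-\frac{t^2\xi_1}{R^2}. \tag{8}$$

The normal-state spectral weights at the Fermi level are $A_1=\delta(\xi_1-t^2/\xi_2)$ and $A_2=\delta(\xi_2-t^2/\xi_1)$.

## III. Josephson current

Let $\mathcal T_{p\mathbf k}$ be the time-reversal-invariant amplitude for tunneling from the outer layer to a Pb state of energy $\epsilon_p$. Because the Pb gap is isotropic, the barrier enters at second order only through

$$b(\mathbf k)=\sum_p|\mathcal T_{p\mathbf k}|^2\delta(\epsilon_p-\epsilon). \tag{9}$$

As usual, we take $b$ to be independent of $\epsilon$ [13]. Specular, incoherent and intermediate barriers differ only in this function. We assume that $b$ is smooth and not identically zero on the Fermi curve of the outer layer. For plane termination we also assume that $b$ has tetragonal symmetry, so that the chains are the only source of orthorhombicity.

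Write $J=J_1\sin\phi$, so that $J_c=|J_1|$. The standard second-order expressions [10,13] are

$$J_1=4\pi eT\sum_{n=-\infty}^{\infty}\frac{\Delta_P}{\sqrt{\omega_n^2+\Delta_P^2}}\sum_{\mathbf k}b\langle F_i\rangle,\qquad R_n^{-1}=4\pi e^2\sum_{\mathbf k}b\langle A_i\rangle. \tag{10}$$

Here $i=1$ for plane termination, $i=2$ for chain termination, and $R_n$ is the normal resistance at $T=0$. With $\int_{\mathbf k}=\int d^2k/(2\pi)^2$,

$$eJ_1R_n=\frac{\Delta_P\,S\!\left[\int_{\mathbf k}b\langle F_i\rangle\right]}{\pi\int_{\mathbf k}b\langle A_i\rangle},\qquad S[f]=2\pi T\sum_{n\ge0}\frac{f(\omega_n)}{\sqrt{\omega_n^2+\Delta_P^2}}. \tag{11}$$

At $T=0$, $2\pi T\sum_{n\ge0}$ becomes $\int_0^\infty d\omega$.

To state the result, let $h(\omega,g)=g/\sqrt{\omega^2+g^2}$ and $r^2=\omega^2+\xi^2$. For $\Delta>0$ define

$$\begin{aligned}L_1(\omega)&=\int_{-\infty}^\infty d\xi\,[h(\omega,\Delta)-h(\omega,g_1)],&g_1&=\frac{\Delta r^2}{r^2+t^2},\\ L_2(\omega)&=\int_{-\infty}^\infty d\xi\;h(\omega,g_2),&g_2&=\frac{t^2\Delta}{r^2+\Delta^2+t^2},\end{aligned} \tag{12}$$

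and put $K_i(t,\Delta)=S[L_i]$. Both $K_i$ are positive for $t>0$. At the crossing $\mathbf k_j$, let $\Delta_j$ and $s_j$ be the magnitude and sign of $\Delta_{\mathbf k}$, and set

$$m_j=\frac{b}{(2\pi)^2|\nabla\xi_1\times\nabla\xi_2|}\bigg|_{\mathbf k_j},\qquad N_i=\int_{\mathbf k}b\,\delta(\xi_i),\qquad w_{ij}=\frac{m_j}{N_i}. \tag{13}$$

**Main result.** Let $W$ be a fixed bandwidth scale. For $0<\Delta_P,\Delta_0\le W$, sufficiently small $t_0/W$, and any $T\ge0$,

$$eJ_1R_n=-\Delta_P\sum_js_jw_{1j}\langle K_1(t,\Delta_j)\rangle+O\!\left(\Delta_P\frac{t_0^2}{W^2}\ln^2\frac{2W}{\Delta_P}\right) \tag{14}$$

for plane termination, and

$$eJ_1R_n=+\Delta_P\sum_js_jw_{2j}\langle K_2(t,\Delta_j)\rangle+O\!\left((\Delta_P+\Delta_0)\frac{t_0^2}{W^2}\ln^2\frac{2W^4}{\Delta_P\Delta_0t_0^2}\right) \tag{15}$$

for chain termination. The implied constants and the threshold on $t_0/W$ depend only on $\xi_1/W$, $\xi_2/W$, $\eta$ and the shape of $b$.

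No restriction is placed on $t_0/\Delta_0$ or $\Delta_P/\Delta_0$. If $t_0,\Delta_0,\Delta_P,T$ are all scaled by $\varepsilon$, the explicit terms scale as $\varepsilon^2$ and the remainders as $\varepsilon^3\ln^2\varepsilon$.

The rest of this section proves Eqs. (14) and (15). We set $W=1$, work at fixed $t\le t_0$, and write $\ell(\omega)=\ln(1+\omega^{-2})$. The symbol $C$ denotes constants of the kind just described.

Use a smooth partition of unity with three types of small patch, for some fixed $\delta>0$.

- **Type (a).** Here $|\xi_1|\ge\delta$.
- **Type (b).** These cover the plane Fermi curve away from the crossings, and $|\xi_2|\ge\delta$ on them. We use coordinates $(x,y)$ with $x=\xi_1$. We choose $y=\eta$ on a patch containing a node, and $\eta\ne0$ on the others. In both cases $|\partial_x\Delta_{\mathbf k}|\le C|\Delta_{\mathbf k}|$.
- **Type (c).** These surround the crossings. We use $(x,y)=(\xi_1,\xi_2)$, and $\eta\ne0$.

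Patches of types (b) and (c) are coordinate rectangles. On them, $m(x,y)$ denotes the product of $b$, the partition function and the Jacobian, divided by $(2\pi)^2$. It is supported inside the rectangle, and $m(0,0)=m_j$ at a crossing.

**Plane termination.** Let $F_1^0$ be $F_1$ at $t=0$. Symmetry gives $\int_{\mathbf k}bF_1^0=0$, so we may integrate $F_1-F_1^0$. We will show that

$$\int_{\mathbf k}bF_1=-\pi\sum_js_jm_jL_1(\omega)\big|_{\Delta=\Delta_j}+O\big(t^2\ell(\omega)\big). \tag{16}$$

For $U,V>0$, the product $(\Delta^2+U^2)(\Delta^2+V^2)$ is at least $\Delta^2(U+V)^2$ and at least $U^2V^2$. It is therefore at least $|\Delta|(U+V)UV$. Taking $U=|z_1|$ and $V=|z_1+t^2/z_2|$ in Eq. (5) gives

$$|F_1-F_1^0|\le\frac{|U-V|}{UV}\le\frac{t^2}{|z_1|\,|z_1z_2+t^2|}. \tag{17}$$

By Eq. (7), this is at most $t^2/\omega^3$. Also $h(\omega,g_1)=h(\omega+t^2\omega/r^2,\Delta)$ and $|\partial_uh(u,\Delta)|\le\Delta/u^2$, so $L_1\le\pi t^2\Delta/\omega^2$. These bounds prove Eq. (16) for $\omega\ge1$. From now on $\omega<1$.

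On patches (a), the right side of Eq. (17) is at most

$$Ct^2\left[(\xi_1\xi_2-t^2)^2+\delta^2\omega^2\right]^{-1/2}.$$

The gradient of $\xi_1\xi_2$ does not vanish near its zero set there. The region $|\xi_1\xi_2-t^2|<u$ therefore has area at most $Cu$, and the integral is $O(t^2\ell)$.

On patches (b), change variable from $x$ to $X=x+O(t^2)$, with $\partial_xX=1+O(t^2)$. Compared with the $t=0$ integrand at the point $(X,y)$, the weight $m$ changes by $O(t^2)$. The gap and the frequency change by factors $1+O(t^2)$. The logarithmic derivatives of $F_1$ with respect to these two quantities are bounded by 2. The integrands thus differ by at most $Ct^2|\Delta_{\mathbf k}|/(X^2+\Delta_{\mathbf k}^2)$. At fixed $y$ the gap varies by a bounded factor, so the $X$ integral is $O(t^2)$, uniformly up to the nodes.

On a patch (c), define at fixed $y$

$$I(a,u)=\int dx\,\frac{m\Delta_{\mathbf k}}{(x-a)^2+u^2+\Delta_{\mathbf k}^2}.$$

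The patch contributes $\int dy\,[I(a,\Omega)-I(0,\omega)]$, with

$$a=\frac{t^2y}{\omega^2+y^2},\qquad \Omega-\omega=\frac{t^2\omega}{\omega^2+y^2}.$$

Shifting $x$ by $a$ moves the $a$ dependence into $m$ and $\Delta_{\mathbf k}$, which shows that $|\partial_aI|\le C$. We may thus set $a=0$ at a cost of at most $C\int dy\,|a|=O(t^2\ell)$, the integral being over the patch.

Next, in $\partial_uI(0,u)$, replace $m$ and $\Delta_{\mathbf k}$ by their values at the crossing for all real $x$ and $y$. For $u\ge\omega$ this changes $\partial_uI$ by at most

$$C\int dx\,\frac{u\Delta_0\,[\,|x|+\min(1,|y|)\,]}{(x^2+u^2+\Delta_0^2)^2}\le C\left[1+\frac{\min(1,|y|)}{\omega}\right].$$

Multiplying by $\Omega-\omega$ and integrating over $y$ again gives $O(t^2\ell)$. With constant coefficients, $I(0,u)=\pi s_jm_jh(u,\Delta_j)$, and the patch contributes $-\pi s_jm_jL_1$. This proves Eq. (16).

For any positive decreasing $f$,

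$$2\pi T\sum_{n\ge0}f(\omega_n)\le2\int_0^\infty f\,d\omega. \tag{18}$$

Hence $S[\ell]\le C\ln^2(2/\Delta_P)$, which gives the remainder in Eq. (14).

**Chain termination.** Put $\gamma=t^2\Delta_0$. For $\omega\ge1$, both $F_2$ and $L_2$ are $O(t^2\ell)$, so we again take $\omega<1$.

On patches (b), Eq. (6) gives $|F_2|\le Ct^2|F_1|$, which integrates to $O(t^2)$.

On patches (a), Eq. (8) gives

$$|F_2|\le\min\left[\frac{C\gamma}{X'^2+\omega^2},\ \frac1{2\sqrt{X'^2+\omega^2}}\right].$$

Here $X'-\xi_2$ and its gradient are $O(t^2)$, so the region $|X'|<u$ has area at most $Cu$. The integral is at most $C\min(\gamma/\omega,\ell)$.

On a patch (c), let $F_2^*$ be $F_2$ with the gap fixed at its crossing value. Equation (6) shows that $|\partial\ln F_2/\partial\ln\Delta_{\mathbf k}|\le1$. For all real $x$ and $y$, therefore,

$$|mF_2-m_jF_2^*|\le C\,[\min(1,|x|)+\min(1,|y|)]\,|F_2^*|.$$

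Equations (8) and (6) give, respectively,

$$\int dy\,|F_2^*|=\pi h(\omega,g_2)\le\pi\min\left(1,\frac{C\gamma}{\omega x^2}\right),\qquad \int dx\,|F_2^*|\le\frac{\pi t^2}{\omega^2+y^2}.$$

The first of these shows that $m_jF_2^*$ integrates to $\pi s_jm_jL_2$. Together they bound the error by $C[\rho(\gamma/\omega)+t^2\ell]$, where $\rho(q)=q\ln(\mathrm e/q)$ for $q\le1$ and $\rho(q)=\sqrt q$ for $q\ge1$.

The functions $\rho(\gamma/\omega)$ and $\min(\gamma/\omega,\ell)$ decrease with $\omega$. Their integrals over $0<\omega<1$ are at most $C\gamma\ln^2(\mathrm e^2/\gamma)$, a bound that increases with $t$. Using Eq. (18) and $\Delta_P/\sqrt{\omega^2+\Delta_P^2}\le1$, we obtain the remainder in Eq. (15).

**Normal resistance.** On patches (a), $A_1=(t^2/|\xi_1|)\,\delta(\xi_1\xi_2-t^2)$ integrates to $O(t^2)$. On patches (b), the change of variable used above reproduces the $t=0$ integral to $O(t^2)$. A patch (c) gives $\int dy\,m(t^2/y,y)$, which differs from its $t=0$ value by at most $C\int dy\min(1,t^2/|y|)$. Exchanging indices treats $A_2$, so

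$$\int_{\mathbf k}b\langle A_i\rangle=N_i\left[1+O\big(t_0^2\ln(1/t_0)\big)\right]. \tag{19}$$

Since $|u\,\partial_uh|\le1$, we have $L_1\le\int d\xi\ln(1+t^2/\xi^2)=2\pi t$. With the high-frequency bound on $L_1$, this gives $K_1\le Ct\ln(2/\Delta_P)$. Similarly, $g_2\le t^2\Delta/\xi^2$ gives $K_2\le Ct\sqrt{\Delta_0/\Delta_P}$. The correction in Eq. (19) is therefore absorbed by the stated remainders. Averaging over $t$ completes the proof.

## IV. Results and Discussion

The effective gaps in Eq. (12) depend on frequency and band energy only through $r$. At $T=0$ we can therefore use polar coordinates, $\omega=r\cos\theta$ and $\xi=r\sin\theta$. The substitution $v=\tan\theta$ turns the angular integral into Gauss's integral for the arithmetic–geometric mean. For any $t$, $\Delta$ and $\Delta_P$,

$$\Delta_PK_1=\int_0^\infty r\,dr\,[Q(r,\Delta)-Q(r,g_1)],\qquad \Delta_PK_2=\int_0^\infty r\,dr\,Q(r,g_2), \tag{20}$$

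where

$$Q(r,g)=\frac{\pi}{\mathrm{AGM}\left(\sqrt{1+r^2/\Delta_P^2},\ \sqrt{1+r^2/g^2}\right)}.$$

For small $\Delta_P$ the result becomes elementary. For $g(r)\ge\tilde g(r)>0$,

$$\int_0^\infty\frac{d\omega}{\omega}\int d\xi\,[h(\omega,g)-h(\omega,\tilde g)]=\int_0^\infty dr\,\ln\frac{1+r^2/\tilde g^2}{1+r^2/g^2}. \tag{21}$$

To check this, differentiate the angular integral with respect to $\lambda=r^2/\tilde g^2$ and use

$$\frac12\int_{-\pi/2}^{\pi/2}\frac{\cos\theta\,d\theta}{(1+\lambda\cos^2\theta)^{3/2}}=\frac1{1+\lambda}.$$

We also need two constants:

$$c_1=\int_{-\infty}^\infty\!dx\left(1-\frac{x^2}{\sqrt{1+x^4}}\right)=\frac{2\Gamma(3/4)^2}{\sqrt\pi}\approx1.694,\qquad c_2=\int_{-\infty}^\infty\!\frac{dx}{\sqrt{1+x^4}}=\frac{\Gamma(1/4)^2}{2\sqrt\pi}\approx3.708.$$

**Plane termination.** As $\Delta_P\to0$, $K_1$ increases to the integral (21) with $g=\Delta$ and $\tilde g=g_1$. The argument of the logarithm factorizes, because

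$$(r^2+t^2)^2+\Delta^2r^2=(r^2+E_+^2)(r^2+E_-^2).$$

Using $\int_0^\infty dr\ln[(r^2+\alpha^2)/r^2]=\pi\alpha$, we find

$$\lim_{\Delta_P\to0}K_1=\int_0^\infty dr\,\ln\frac{(r^2+E_+^2)(r^2+E_-^2)}{r^2(r^2+\Delta^2)}=\pi(E_++E_--\Delta)=2\pi E_-. \tag{22}$$

Thus $K_1$ is exactly $2\pi$ times the gap induced at the crossing. It interpolates between $2\pi t^2/\Delta$ and $2\pi t$.

To control finite $\Delta_P$, note that $|\partial_uh|\le\nu/\Delta$ with $\nu=2/(3\sqrt3)$. Hence

$$L_1\le\int d\xi\,\min\left(1,\frac{\nu t^2\omega}{\Delta\xi^2}\right)=4t\sqrt{\frac{\nu\omega}{\Delta}}. \tag{23}$$

Rescaling $\xi=tx\sqrt{\omega/\Delta}$ and using dominated convergence gives $L_1\sim c_1t\sqrt{\omega/\Delta}$ as $\omega\to0$. Moreover,

$$\int_0^\infty d\omega\,\sqrt\omega\left[\frac1\omega-\frac1{\sqrt{\omega^2+\Delta_P^2}}\right]=c_1\sqrt{\Delta_P}.$$

It follows that, for every $\Delta_P$ at $T=0$,

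$$2\pi E_--4.21\,t\sqrt{\Delta_P/\Delta}\ \le\ K_1\ \le\ 2\pi E_-. \tag{24}$$

As $\Delta_P\to0$, the deficit $2\pi E_--K_1$ is asymptotic to $c_1^2\,t\sqrt{\Delta_P/\Delta}$.

**Chain termination.** Put $\beta=t^2\Delta>0$. Replacing $g_2$ by the larger quantity $\beta/\xi^2$ turns $L_2$ into $c_2\sqrt{\beta/\omega}$ and $K_2$ into $c_2^2\sqrt{\beta/\Delta_P}$. As $\Delta_P\to0$, the overestimate increases to

$$\int_0^\infty\frac{d\omega}{\omega}\int d\xi\,[h(\omega,\beta/\xi^2)-h(\omega,g_2)].$$

Split this by adding and subtracting $h(\omega,\beta/r^2)$. In the first part, integrate over $r$ and then put $v=\tan\theta$. This gives

$$\beta^{1/3}\int_0^\infty\frac{du}{\sqrt{1+u^6}}\int_{-\infty}^\infty dv\left[|v|^{-2/3}-(1+v^2)^{-1/3}\right]=\beta^{1/3}\,\Gamma(\tfrac16)\Gamma(\tfrac56)=2\pi\beta^{1/3}.$$

By Eq. (21), the second part is

$$\int_0^\infty dr\,\ln\frac{(r^2+\Delta^2)(r^2+E_+^2)(r^2+E_-^2)}{r^6+\beta^2}=\pi(\Delta+E_++E_-)-2\pi\beta^{1/3}.$$

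The sum is $2\pi E_+$. For every $\Delta_P$ at $T=0$, therefore,

$$c_2^2\,t\sqrt{\Delta/\Delta_P}-2\pi E_+\ \le\ K_2\ \le\ c_2^2\,t\sqrt{\Delta/\Delta_P}. \tag{25}$$

The difference between $K_2$ and its lower bound tends to zero with $\Delta_P$.

When all crossings have the same gap, as they do for the bands (3), Eqs. (22) and (25) give Eq. (2) with $w_i=\sum_jw_{ij}$. For the uniform crystal, Eq. (4) gives

$$\langle t\rangle=\frac{4t_0}{3\pi},\qquad \langle E_\pm\rangle=\frac{4t_0}{3\pi k^3}\left[(1-k^2)\mathbf K(k)+(2k^2-1)\mathbf E(k)\right]\pm\frac\Delta2. \tag{26}$$

Here $k^2=t_0^2/(t_0^2+\Delta^2/4)$, and $\mathbf K$, $\mathbf E$ are the complete elliptic integrals.

**Specular tunneling.** Equation (14) and the bound $L_1\le\pi t^2\min(\nu/\Delta,\Delta/\omega^2)$ show that $J_cR_n=O(t_0^2)$ at fixed gaps. This holds for every smooth tetragonal barrier on a plane, so conservation of parallel momentum gives no enhancement.

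The nonzero limit found by AC comes from their use of Harrison's matrix element [14], $|\mathcal T|^2\propto P|v_z|$, with a constant transmission probability $P$. That choice concentrates the current at the crossings, where $v_z$ is largest. For a barrier attached to the outer plane, $P$ can be calculated. Comparing Eq. (10) with the Landauer formula and using Eq. (4), we obtain

$$P(\mathbf k)=4\pi^2b\langle A_1\rangle=\frac{8\pi b}{t_0^2}\sqrt{\frac{\xi_2}{\xi_1}}\,\sqrt{t_0^2-\xi_1\xi_2},\qquad 0<\xi_1\xi_2<t_0^2. \tag{27}$$

On the plane-like sheet $P\sim b|\xi_2|/t_0^2$, which compensates the small velocity $v_z\sim t_0^2/|\xi_2|$. The whole plane Fermi curve then carries current, and the $d$-wave cancellation is restored. Here, as in Ref. [6], the weak-tunneling limit is taken first.

**Sign.** Hybridization removes pair amplitude from the plane near the crossings and induces it in the chain. This is the origin of the opposite signs in Eqs. (14) and (15). It requires no repulsive interlayer interaction, in contrast to Refs. [7,8].

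For AC's bands the crossings lie in the lobe along the chain direction. A chain-terminated surface then locks the Pb phase to the $b$-axis lobe, and a plane-terminated surface locks it to the $a$-axis lobe. A SQUID joining a $c$-axis junction to an edge junction on one domain could distinguish the two.

**Temperature.** At fixed gaps, as $T\to0$,

$$\begin{aligned}K_1(T)-K_1(0)&\sim c_1\,\zeta(-\tfrac12,\tfrac12)\,\frac{t\,(2\pi T)^{3/2}}{\Delta_P\sqrt\Delta},\\ K_2(T)-K_2(0)&\sim c_2\,\zeta(\tfrac12,\tfrac12)\,\frac{t\sqrt{2\pi T\Delta}}{\Delta_P}.\end{aligned} \tag{28}$$

Here $\zeta$ is the Hurwitz function, and the two numerical coefficients are $+0.103$ and $-2.24$.

To derive this, regard the Matsubara sum as a midpoint rule with step $2\pi T$ [15]. Its summand behaves as $\omega^\alpha$, with $\alpha=\frac12$ for $L_1$ and $\alpha=-\frac12$ for $L_2$. Applying $\omega\partial_\omega$ once or twice to the integrand of $L_1$ preserves the majorant in Eq. (23) up to a constant. Applying it once to the integrand of $L_2$ gives at most $3h(\omega,g_2)$ in magnitude.

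The error in the $n$th cell, divided by $(2\pi T)^{1+\alpha}$, is consequently $O[(n+1)^{-3/2}]$. It also converges to the error for the leading power alone. For $\omega^\alpha$ with unit step, these errors sum to $\zeta(-\alpha,\frac12)$, which proves Eq. (28).

The crossing contribution thus rises as $T^{3/2}$ on a plane and falls as $T^{1/2}$ on a chain. The rise agrees qualitatively with the low-temperature maximum in AC's incoherent calculation. The fall comes from the small induced chain gaps, which also give the superfluid density of this model its anomalous temperature dependence [16].

**Magnitude.** AC take $\sigma_1=100$, $\sigma_2=60$, $\mu_1=-80$ and $\mu_2=40$ meV. The crossings are then at $\cos k_x=11/15$, $\cos k_y=-1/3$. For constant $b$, $w_1^{-1}\approx232$ meV and $w_2^{-1}\approx427$ meV. With $\Delta=15$ meV, $\Delta_P=1.4$ meV and $t_0=10$ meV, Eqs. (24)–(26) bracket the leading term at $T=0$ as follows.

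| Outer layer | Leading term of $J_cR_n$ |
|---|---|
| Plane | 0.020–0.054 mV |
| Chain | 0.28–0.63 mV |

Only the chain termination reaches the measured range at this weak hopping.

With the bulk average, the plane interval becomes 0.05–0.10 mV, whereas AC report about 0.026 mV. Their printed conductance has the prefactor $8\pi$ where Eq. (10) has $4\pi$, which would account for a factor of two. Their gap may also differ from ours. We have not evaluated the constants in the remainders, and these bands are narrow, so the figures should be read as estimates.

Our results concern a single domain of the model of Ref. [6]. They omit bilayer splitting, chain disorder, intrinsic chain pairing and any change of the order parameter near the surface. The current reverses between twins, in agreement with Ref. [4]. The signal in heavily twinned crystals therefore still needs an additional mechanism, such as unequal twin populations [7], twin-boundary states [17] or a coherent surface layer [18].

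## V. Conclusion

We have obtained $J_cR_n$ for the plane–chain model of a Pb/YBCO junction to all orders in the ratio of hopping to gap, with a controlled wide-band remainder. On a plane-terminated surface, the crossing contribution is bounded by $2\pi w_1\Delta_P\langle E_-\rangle/e$ at $T=0$ and attains this form for small $\Delta_P$. Specular and incoherent barriers obey the same law, which removes the earlier explanation of the measured magnitude at weak hopping. A chain-terminated surface gives a larger current of opposite sign, whose leading term is of the observed size for the original band parameters.
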